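\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\mathcal{C}}

\begin{document}

\title[Functional relations and Witten's volume formula]
{A short proof of the functional relations and the volume formula for Witten multiple zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

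\begin{abstract}
Komori, Matsumoto and Tsumura proved a general functional relation among zeta-functions of root systems, and deduced from it an explicit form of Witten's volume formula. We give short proofs of both theorems in their full generality. The rationality of the Bernoulli numbers of a root system is obtained by applying the rank--nullity theorem to one averaging operator, without convex polytopes, partial fractions or residues. The same operator gives a duplication formula which determines the generating function of these numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

For a complex semisimple Lie algebra $\mathfrak{g}$ of rank $r$ with $n$ positive roots, consider the Witten zeta-function
\begin{equation*}
\zeta_W(s;\mathfrak{g})=\sum_{\varphi}(\dim\varphi)^{-s},
\end{equation*}
which has one term for each class $\varphi$ of finite dimensional irreducible representations. A consequence of Witten's formula \cite{Wi} for volumes of moduli spaces is that
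\begin{equation}\label{eq:witten}
\zeta_W(2k;\mathfrak{g})=C_W(2k,\mathfrak{g})\,\pi^{2kn},\qquad C_W(2k,\mathfrak{g})\in\Q,
\end{equation}
for every positive integer $k$; Zagier \cite{Za} outlined a direct proof. The case $\mathfrak{g}=\mathfrak{sl}(2)$ is Euler's evaluation of $\zeta(2k)$.

Let $\Delta$ be the root system of $\mathfrak{g}$. In the standard notation recalled in Section \ref{sec-2}, its zeta-function is
\begin{equation*}
\zeta_r(\bd{s};\Delta)=\sum_{\lambda\in P_{++}}\prod_{\alpha\in\Delta_+}\ip{\alpha^\vee}{\lambda}^{-s_\alpha},
\end{equation*}
and Weyl's dimension formula gives
\begin{equation}\label{eq:weyl}
\zeta_W(s;\mathfrak{g})=K(\mathfrak{g})^s\zeta_r(s,\ldots,s;\Delta),\qquad
K(\mathfrak{g})=\prod_{\alpha\in\Delta_+}\ip{\alpha^\vee}{\rho}.
\end{equation}
Tsumura \cite{Ts} discovered functional relations between $\zeta_2(\bd{s};A_2)$ and the Riemann zeta-function. Nakamura \cite{Na} derived them from an integral of a product of Fourier series, a device used earlier by Zagier (see \cite[\S2]{KMTo}).

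Komori, Matsumoto and Tsumura \cite{KMT} extended this to all root systems. Their paper has two main results. One is a general functional relation \cite[Theorem 3.1]{KMT}. The other, \cite[Theorem 4.6]{KMT}, refines \eqref{eq:witten}: it expresses $\zeta_r(2\bd{k};\Delta)$ through a Bernoulli number $B_{2\bd{k}}(\Delta)$ of the root system, and asserts that this number is rational. The purpose of the present paper is to simplify the proofs of both.

The substantial point is the rationality. The number $B_{\bd{k}}(\Delta)$ is an integral over a cube, and the most direct treatment so far, that of \cite{KMT}, cuts the cube into polytopes. One then needs the Weyl--Minkowski theorem, the rationality of the vertices, a triangulation without new vertices, and Dirichlet's integral over a simplex. A second approach, due to Szenes \cite{Sz} and presented without residues by Boysal and Vergne \cite{BoV}, combines partial fractions in several variables with an induction by deletion and restriction of hyperplanes. Further evaluations of these sums are found in \cite{BrV,GS,KMTl}.

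Our argument uses none of these tools. We average the integrand over the subcubes of half the side length. This operation acts on a finite dimensional vector space over $\Q$, preserves the integral, and fixes only the constants. Rationality follows by counting dimensions (Lemma \ref{lm:rational}).

The averaging operator itself is classical. It is the transfer operator of the doubling map, and in one variable the Bernoulli polynomials are eigenfunctions of it by Raabe's formula. The idea of finding integrals from a two-scale relation and an eigenvector problem is known in wavelet theory (Dahmen and Micchelli \cite{DM}), and the identity \eqref{eq:carry} below is the rule for binary carries studied by Holte \cite{Ho}. We do not know of an earlier application of these ideas to \eqref{eq:witten}.

Section \ref{sec-2} contains two lemmas. The first replaces Lemmas 2.1--2.3 of \cite{KMT} by a few lines, with no use of the length function or of perturbed weights. The second is the rationality lemma. In Section \ref{sec-3} we prove the general functional relation (Theorem \ref{thm:general}). Its analytic step rests on the orthogonality of exponentials, as in \cite{Na,KMT}; we only shorten the calculation by going from the integral to the series. In Section \ref{sec-4} we specialize to zeta-functions of root systems and prove the volume formula (Theorem \ref{thm:volume}). Beyond elementary analysis and the basic properties of root systems, we quote only the fundamental domain theorem for finite reflection groups and the Fourier series of the Bernoulli polynomials.

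The last two sections are not needed for these proofs. Section \ref{sec-5} shows that the method also computes $B_{\bd{k}}(\Delta)$, and Section \ref{sec-6} gives examples. We do not treat the further structural results in Theorem 3.5 and Sections 5 and 6 of \cite{KMT}, on which the two main theorems do not depend.

\section{Root systems, Weyl groups and piecewise polynomials}\label{sec-2}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $e(x)=e^{2\pi\sqrt{-1}x}$. The integer part $\fl{x}$ is taken componentwise for vectors, and $\{x\}=x-\fl{x}$.

Let $\Delta$ be a reduced root system, possibly reducible, in a Euclidean space $V$ of dimension $r$. Let $\Psi=\{\alpha_1,\ldots,\alpha_r\}$ be a set of simple roots, $\Delta_+$ and $\Delta_-$ the positive and negative roots, and $W$ the Weyl group. The fundamental weights $\lambda_i$ form the basis dual to the simple coroots $\alpha_i^\vee$, and $\rho=\lambda_1+\cdots+\lambda_r$. For $I\subset\{1,\ldots,r\}$, with complement $I^c$, put
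\begin{equation*}
Q_I^\vee=\bigoplus_{i\in I}\Z\alpha_i^\vee,\quad
P_I=\bigoplus_{i\in I}\Z\lambda_i,\quad
P_{I+}=\bigoplus_{i\in I}\N_0\lambda_i,\quad
P_{I++}=\bigoplus_{i\in I}\N\lambda_i.
\end{equation*}
We omit the index when $I=\{1,\ldots,r\}$. The set $P_{I+}$ is the disjoint union of the $P_{J++}$ with $J\subset I$, where $P_{\emptyset++}=\{0\}$.

Let $\Delta_I$ be the root system with simple roots $\alpha_i$ ($i\in I$), let $W_I$ be its Weyl group, and put
\begin{equation*}
W^I=\{w\in W\mid w^{-1}\Delta_{I+}\subset\Delta_+\},\qquad
N_{w,J}=\abs{wW_{J^c}\cap W^I}.
\end{equation*}
Call $v\in V$ \emph{$I$-dominant} if $\ip{\alpha_i^\vee}{v}\geq0$ for all $i\in I$. The $I$-dominant weights form the set $P_{I+}\oplus P_{I^c}$, which is written $\iota^{*-1}(P_{I+})$ in \cite{KMT}. The fundamental domain theorem \cite[\S1.12]{Hu} gives the following two facts, for all $I$ and $J$.
\begin{itemize}
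\item[(F1)] Every $W_I$-orbit in $V$ contains exactly one $I$-dominant vector.
\item[(F2)] The stabilizer in $W$ of any $\lambda\in P_{J++}$ is $W_{J^c}$.
\end{itemize}

\begin{lemma}\label{lm:weyl}
{\rm(i)} Every coset $W_Iw$ contains exactly one element of $W^I$.

{\rm(ii)} The map $(w,\lambda)\mapsto w\lambda$ sends $W^I\times P_+$ onto $P_{I+}\oplus P_{I^c}$. If $\lambda\in P_{J++}$, the fibre containing $(w,\lambda)$ has $N_{w,J}$ elements.

{\rm(iii)} Let $w\in W^I$ and $\lambda\in P_{J++}$. If no root outside $\Delta_I$ is orthogonal to $w\lambda$, then $N_{w,J}=1$.
\end{lemma}

\begin{proof}
(i) The number $\ip{\alpha^\vee}{w\rho}$ has the sign of the root $w^{-1}\alpha$. Hence $w\in W^I$ if and only if $w\rho$ is $I$-dominant. Since $\rho$ has trivial stabilizer, the assertion is (F1) for the orbit $W_Iw\rho$.

(ii) For $w\in W^I$, $\lambda\in P_+$ and $i\in I$ we have $\ip{\alpha_i^\vee}{w\lambda}=\ip{w^{-1}\alpha_i^\vee}{\lambda}\geq0$, so $w\lambda$ is $I$-dominant. By (F1) for $W$ and by (i), any weight can be written as $uw\lambda$ with $u\in W_I$, $w\in W^I$ and $\lambda\in P_+$. If it is $I$-dominant, it equals $w\lambda$ by (F1). Finally, for $\lambda\in P_{J++}$ and $\lambda'\in P_+$, (F1) and (F2) show that $w'\lambda'=w\lambda$ holds exactly when $\lambda'=\lambda$ and $w'\in wW_{J^c}$.

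(iii) For $j\in J^c$ the root $w\alpha_j$ is orthogonal to $w\lambda$, so it lies in $\Delta_I$. The reflections in these roots generate $wW_{J^c}w^{-1}$. Thus $wW_{J^c}\subset W_Iw$, and (i) applies.
\end{proof}

The next lemma takes the place of the theory of convex polytopes. Let $\cube=[0,1)^N$; for $N=0$ this is a point of measure one.

\begin{lemma}\label{lm:rational}
Let $A$ be an $r\times N$ integer matrix and $d\in\N_0$. Let $U$ be the set of functions on $\cube$ of the form
\begin{equation*}
h(\bd{x})=p_{\fl{A\bd{x}}}(\bd{x}),
\end{equation*}
where the $p_{\bd{m}}$ $(\bd{m}\in\Z^r)$ are polynomials of degree at most $d$ with rational coefficients. Then $\int_\cube h\in\Q$ for every $h\in U$.
\end{lemma}

\begin{proof}
Since $\fl{A\bd{x}}$ takes finitely many values on $\cube$, the set $U$ is a finite dimensional vector space over $\Q$. Define
\begin{equation*}
(Th)(\bd{x})=2^{-N}\sum_{\eps\in\{0,1\}^N}h\Bigl(\frac{\bd{x}+\eps}{2}\Bigr).
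\end{equation*}
The cubes $(\cube+\eps)/2$ partition $\cube$, so $\int_\cube Th=\int_\cube h$. Because $A\eps$ is integral,
\begin{equation}\label{eq:carry}
\Bigl\lfloor A\,\frac{\bd{x}+\eps}{2}\Bigr\rfloor=\Bigl\lfloor\frac{\fl{A\bd{x}}+A\eps}{2}\Bigr\rfloor.
\end{equation}
The right-hand side depends on $\bd{x}$ only through $\fl{A\bd{x}}$, and therefore $T$ maps $U$ into itself.

Each $h\in U$ is bounded and is continuous outside finitely many hyperplanes, hence Riemann integrable. The iterates of $T$ are Riemann sums, so for every $\bd{x}\in\cube$
\begin{equation}\label{eq:riemann}
(T^lh)(\bd{x})=2^{-lN}\sum_{\bd{a}\in\{0,\ldots,2^l-1\}^N}h\Bigl(\frac{\bd{x}+\bd{a}}{2^l}\Bigr)\longrightarrow\int_\cube h\qquad(l\to\infty).
\end{equation}
In particular, if $Th=h$ then $h$ is constant, with value $h(0)\in\Q$. Thus $1-T$ has a one-dimensional kernel on $U$, and its image has codimension one. This image consists of functions of integral zero, so it does not contain the constant $1$. Consequently every $h\in U$ can be written as
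\begin{equation}\label{eq:split}
h=c+(1-T)u,\qquad c\in\Q,\quad u\in U,
\end{equation}
and then $\int_\cube h=c$.
\end{proof}

\section{General functional relations}\label{sec-3}

For functions $f,g:P\to\C$, let $H_g$ be the zero set of $g$, and let $(wf)(\lambda)=f(w^{-1}\lambda)$. Following \cite{KMT}, put
\begin{equation*}
\zeta(f,g;J;\Delta)=\sum_{\lambda\in P_{J++}\setminus H_g}\frac{f(\lambda)}{g(\lambda)},\qquad
S(f,g;I;\Delta)=\sum_{\lambda\in(P_{I+}\oplus P_{I^c})\setminus H_g}\frac{f(\lambda)}{g(\lambda)}.
\end{equation*}
In complex powers, all negative numbers are given the same argument. We set $0^s=0^{-s}=0$, so that terms with a vanishing denominator are omitted. For $\Re s>1$ and $x,c\in\R$, define $\kappa(s)$ and $L_s(x,c)$ by
\begin{equation}\label{eq:L}
\kappa(s)=-\frac{(2\pi\sqrt{-1})^s}{\Gamma(s+1)},\qquad
\kappa(s)L_s(x,c)=\sum_{u\in\Z+c}u^{-s}e(ux).
\end{equation}

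Fix $I$, and let $D$ be a finite set of affine functions $\gamma(v)=\ip{\eta_\gamma}{v}+c_\gamma$ with $\eta_\gamma\in Q^\vee\setminus\{0\}$ and $c_\gamma\in\R$. Suppose that $D$ has elements $\gamma_i$ ($i\in I^c$) whose linear parts $\eta_{\gamma_i}$ form a basis of $Q^\vee_{I^c}$. Let $\{\mu_i\}_{i\in I^c}$ be the dual basis of $P_{I^c}$, and put
\begin{equation*}
D'=D\setminus\{\gamma_i\mid i\in I^c\},\qquad \nu=\sum_{i\in I^c}c_{\gamma_i}\mu_i.
\end{equation*}
The following is \cite[Theorem 3.1]{KMT}.

\begin{theorem}\label{thm:general}
Let $\bd{y}\in V$, $g^\sharp:P_I\to\C$, and $\Re s_\gamma>1$ for $\gamma\in D$. Suppose that $S(f,g;I;\Delta)$ converges absolutely, and that for all $\lambda\in P_{I+}$ and $\mu\in P_{I^c}$
\begin{equation}\label{eq:fg}
f(\lambda+\mu)=f(\lambda)e(\ip{\bd{y}}{\mu}),\qquad
g(\lambda+\mu)=g^\sharp(\lambda)\prod_{\gamma\in D}\gamma(\lambda+\mu)^{s_\gamma}.
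\end{equation}
For $\lambda\in P_I$ define
\begin{multline}\label{eq:fsharp}
f^\sharp(\lambda)=e(-\ip{\bd{y}}{\nu})\Bigl(\prod_{\gamma\in D}\kappa(s_\gamma)\Bigr)
\int_{[0,1]^{D'}}\prod_{\gamma\in D'}e\bigl(-\gamma(\lambda-\nu)x_\gamma\bigr)L_{s_\gamma}(x_\gamma,c_\gamma)\\
\times\prod_{i\in I^c}L_{s_{\gamma_i}}\Bigl(\Bigl\langle\bd{y}-\sum_{\gamma\in D'}x_\gamma\eta_\gamma,\mu_i\Bigr\rangle,c_{\gamma_i}\Bigr)\,d\bd{x}.
\end{multline}

{\rm(i)} We have
\begin{equation}\label{eq:general}
\begin{split}
S(f,g;I;\Delta)&=\sum_{w\in W^I}\sum_{J\subset\{1,\ldots,r\}}\frac{1}{N_{w,J}}\zeta(w^{-1}f,w^{-1}g;J;\Delta)\\
&=\sum_{J\subset I}\zeta(f\cdot f^\sharp,g^\sharp;J;\Delta).
\end{split}
\end{equation}

{\rm(ii)} The double sum in \eqref{eq:general} has $2^r(W:W_I)$ terms.

{\rm(iii)} If $g$ vanishes at every weight orthogonal to some root outside $\Delta_I$, then the terms with $N_{w,J}\neq1$ are zero.
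\end{theorem}

\begin{proof}
Sum $f(w\lambda)/g(w\lambda)$ over the pairs $(w,\lambda)\in W^I\times P_+$ with $w\lambda\notin H_g$, dividing each term by the size of its fibre. By Lemma \ref{lm:weyl}(ii) this gives the first equality of \eqref{eq:general}. Assertion (ii) follows from Lemma \ref{lm:weyl}(i). In (iii), if $N_{w,J}\neq1$, then $wP_{J++}\subset H_g$ by Lemma \ref{lm:weyl}(iii), so the corresponding sum is empty.

For the second equality, fix $\lambda\in P_{I+}$. As $\mu$ runs over $P_{I^c}$, the numbers $\gamma_i(\lambda+\mu)=\gamma_i(\mu)$ run independently over $\Z+c_{\gamma_i}$, and $\sum_i\gamma_i(\mu)\mu_i=\mu+\nu$. Multiplying the series \eqref{eq:L}, we thus have, absolutely and uniformly in $v\in V$,
\begin{equation*}
\prod_{i\in I^c}\kappa(s_{\gamma_i})L_{s_{\gamma_i}}(\ip{v}{\mu_i},c_{\gamma_i})
=\sum_{\mu\in P_{I^c}}e(\ip{v}{\mu+\nu})\prod_{i\in I^c}\gamma_i(\lambda+\mu)^{-s_{\gamma_i}}.
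\end{equation*}
Insert this into \eqref{eq:fsharp} with $v=\bd{y}-\sum_{\gamma\in D'}x_\gamma\eta_\gamma$, and integrate term by term. The variables separate. Since
\begin{equation*}
\gamma(\lambda-\nu)+\ip{\eta_\gamma}{\mu+\nu}=\gamma(\lambda+\mu)\in\Z+c_\gamma,
\end{equation*}
the variable $x_\gamma$ contributes the factor
\begin{equation}\label{eq:coefficient}
\kappa(s_\gamma)\int_0^1e\bigl(-\gamma(\lambda+\mu)x\bigr)L_{s_\gamma}(x,c_\gamma)\,dx=\gamma(\lambda+\mu)^{-s_\gamma}.
\end{equation}
Therefore
\begin{equation*}
f^\sharp(\lambda)=\sum_{\mu\in P_{I^c}}e(\ip{\bd{y}}{\mu})\prod_{\gamma\in D}\gamma(\lambda+\mu)^{-s_\gamma}.
\end{equation*}
Multiply by $f(\lambda)/g^\sharp(\lambda)$ and sum over $\lambda\in P_{I+}\setminus H_{g^\sharp}$. The left-hand side becomes the last member of \eqref{eq:general}, and the right-hand side becomes $S(f,g;I;\Delta)$ by \eqref{eq:fg}.
\end{proof}

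\begin{remark}
For $\gamma\in D'$ we used only that $L_{s_\gamma}$ is bounded and satisfies \eqref{eq:coefficient}. Hence the proof also covers the case of \cite[Remark 3.2]{KMT}, in which $s_\gamma=1$ and $c_\gamma\in\Z$ for some $\gamma\in D'$, and $L_1(x,c_\gamma)=\{x\}-1/2$.
\end{remark}

\section{Functional relations and value relations for root systems}\label{sec-4}

For $\bd{s}=(s_\alpha)_{\alpha\in\Delta_+}$ with $\Re s_\alpha>1$ and for $\bd{y}\in V$, we now take
\begin{equation*}
f(\lambda)=e(\ip{\bd{y}}{\lambda}),\qquad g(\lambda)=\prod_{\alpha\in\Delta_+}\ip{\alpha^\vee}{\lambda}^{s_\alpha}.
\end{equation*}
Write $S(\bd{s},\bd{y};I;\Delta)$ for $S(f,g;I;\Delta)$, and $\zeta_r(\bd{s},\bd{y};\Delta)$ for the sum of $f/g$ over $P_{++}$. Both series converge absolutely. Indeed, outside $H_g$ all $\ip{\alpha^\vee}{\lambda}$ are non-zero integers, so the term at $\lambda=\sum m_i\lambda_i$ is $O(\prod_i\abs{m_i}^{-\Re s_{\alpha_i}})$.

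Put $s_{-\alpha}=s_\alpha$, $(w\bd{s})_\alpha=s_{w^{-1}\alpha}$ and $\Delta_w=\Delta_+\cap w^{-1}\Delta_-$. The next statement combines Theorems 4.3 and 4.4 of \cite{KMT}.

\begin{theorem}\label{thm:roots}
Let $I\subset\{1,\ldots,r\}$ and $\Delta'=\Delta_+\setminus(\Delta_I\cup\Psi)$. Then
\begin{align*}
S(\bd{s},\bd{y};I;\Delta)
&=\sum_{w\in W^I}\Bigl(\prod_{\alpha\in\Delta_{w^{-1}}}(-1)^{-s_\alpha}\Bigr)\zeta_r(w^{-1}\bd{s},w^{-1}\bd{y};\Delta)\\
&=\Bigl(\prod_{\alpha\in\Delta_+\setminus\Delta_I}\kappa(s_\alpha)\Bigr)
\sum_{\lambda\in P_{I++}}e(\ip{\bd{y}}{\lambda})\prod_{\alpha\in\Delta_{I+}}\ip{\alpha^\vee}{\lambda}^{-s_\alpha}\\
&\qquad\times\int_{[0,1]^{\Delta'}}\prod_{\alpha\in\Delta'}e(-\ip{\alpha^\vee}{\lambda}x_\alpha)L_{s_\alpha}(x_\alpha,0)\\
&\qquad\qquad\times\prod_{i\in I^c}L_{s_{\alpha_i}}\Bigl(\Bigl\langle\bd{y}-\sum_{\alpha\in\Delta'}x_\alpha\alpha^\vee,\lambda_i\Bigr\rangle,0\Bigr)\,d\bd{x}.
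\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:general} with $D=\{\alpha^\vee\mid\alpha\in\Delta_+\setminus\Delta_I\}$, $\gamma_i=\alpha_i^\vee$ and $g^\sharp(\lambda)=\prod_{\alpha\in\Delta_{I+}}\ip{\alpha^\vee}{\lambda}^{s_\alpha}$. Then $\mu_i=\lambda_i$ and $\nu=0$. Since $g$ vanishes on all walls, only $J=\{1,\ldots,r\}$ contributes to the double sum in \eqref{eq:general}, and there $N_{w,J}=1$. Likewise only $J=I$ contributes to the last sum.

It remains to rewrite $g(w\lambda)$ for $\lambda\in P_{++}$. For $\alpha\in\Delta_+$ write $w^{-1}\alpha=\pm\beta$ with $\beta\in\Delta_+$; the minus sign occurs exactly for $\alpha\in\Delta_{w^{-1}}$. The map $\alpha\mapsto\beta$ permutes $\Delta_+$, and we have $\ip{\alpha^\vee}{w\lambda}=\pm\ip{\beta^\vee}{\lambda}$ and $s_\alpha=(w^{-1}\bd{s})_\beta$. Together with $f(w\lambda)=e(\ip{w^{-1}\bd{y}}{\lambda})$, this gives the first equality.
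\end{proof}

From now on let $n=\abs{\Delta_+}$ and $N=n-r$. We index the coordinates of $\cube$ by $\Delta_+\setminus\Psi$, and take the integer matrix
\begin{equation*}
A=\bigl(-\ip{\alpha^\vee}{\lambda_i}\bigr)_{1\leq i\leq r,\ \alpha\in\Delta_+\setminus\Psi}.
\end{equation*}
Let $B_k(x)\in\Q[x]$ be the Bernoulli polynomials. For $\bd{k}=(k_\alpha)\in\N_0^n$, the Bernoulli number of $\Delta$ introduced in \cite{KMT} is
\begin{equation}\label{eq:B}
B_{\bd{k}}(\Delta)=\int_\cube\prod_{\alpha\in\Delta_+\setminus\Psi}B_{k_\alpha}(x_\alpha)\prod_{i=1}^rB_{k_{\alpha_i}}\bigl(\{(A\bd{x})_i\}\bigr)\,d\bd{x}.
\end{equation}
We arrive at the volume formula \cite[Theorem 4.6]{KMT}, for which irreducibility is not needed.

\begin{theorem}\label{thm:volume}
All the numbers $B_{\bd{k}}(\Delta)$ are rational. If $\bd{k}\in\N^n$ is $W$-invariant, in particular if $k_\alpha$ depends only on the length of $\alpha$, then
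\begin{equation}\label{eq:volume}
\zeta_r(2\bd{k};\Delta)=\frac{(-1)^n}{\abs{W}}\Bigl(\prod_{\alpha\in\Delta_+}\frac{(2\pi\sqrt{-1})^{2k_\alpha}}{(2k_\alpha)!}\Bigr)B_{2\bd{k}}(\Delta)\in\Q\,\pi^{2\sum_{\alpha\in\Delta_+}k_\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\{(A\bd{x})_i\}=(A\bd{x})_i-\fl{A\bd{x}}_i$, the integrand of \eqref{eq:B} belongs to the space $U$ of Lemma \ref{lm:rational} with $d=\sum k_\alpha$. Hence $B_{\bd{k}}(\Delta)\in\Q$.

Now take $I=\emptyset$, $\bd{y}=0$ and $\bd{s}=2\bd{k}$ in Theorem \ref{thm:roots}. The middle member is $\abs{W}\zeta_r(2\bd{k};\Delta)$. The Fourier expansion of the Bernoulli polynomials \cite[Chapter 12]{Ap} says that $L_k(x,0)=B_k(\{x\})$ for integers $k\geq2$. So the last member is $B_{2\bd{k}}(\Delta)\prod_{\alpha\in\Delta_+}\kappa(2k_\alpha)$, which proves \eqref{eq:volume}.
\end{proof}

In view of \eqref{eq:weyl}, this proves \eqref{eq:witten} with
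\begin{equation*}
C_W(2k,\mathfrak{g})=\frac{(-1)^{(k+1)n}\,2^{2kn}K(\mathfrak{g})^{2k}}{\abs{W}\,((2k)!)^n}\,B_{(2k,\ldots,2k)}(\Delta).
\end{equation*}

\section{Generating functions}\label{sec-5}

In \cite{KMT} triangulations also serve to calculate $B_{\bd{k}}(\Delta)$. We show that they can be dispensed with for this purpose too. For $\bd{m}\in\Z^r$ and $\eps\in\{0,1\}^N$ put
\begin{equation*}
G_{\bd{m}}(\bd{z})=\int_{\bd{x}\in\cube,\ \fl{A\bd{x}}=\bd{m}}e^{\bd{z}\cdot\bd{x}}\,d\bd{x},\qquad
\phi_\eps(\bd{m})=\Bigl\lfloor\frac{\bd{m}+A\eps}{2}\Bigr\rfloor.
\end{equation*}
Let $\mathcal{M}$ be the smallest subset of $\Z^r$ which contains $0$ and is stable under all $\phi_\eps$. By \eqref{eq:carry} it is the set of values of $\fl{A\bd{x}}$ at the dyadic rational points of $\cube$, so it is finite. These points are dense, and $\fl{A\bd{x}}$ is locally constant outside finitely many hyperplanes. Hence $G_{\bd{m}}=0$ for $\bd{m}\notin\mathcal{M}$.

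Combining \eqref{eq:B} with $\sum_kB_k(x)t^k/k!=te^{tx}/(e^t-1)$, we obtain the identity of power series
\begin{equation*}
\sum_{\bd{k}\in\N_0^n}B_{\bd{k}}(\Delta)\prod_{\alpha\in\Delta_+}\frac{t_\alpha^{k_\alpha}}{k_\alpha!}
=\Bigl(\prod_{\alpha\in\Delta_+}\frac{t_\alpha}{e^{t_\alpha}-1}\Bigr)
\sum_{\bd{m}\in\mathcal{M}}e^{-\sum_im_it_{\alpha_i}}G_{\bd{m}}(\bd{t}^*),
\end{equation*}
where $t^*_\alpha=t_\alpha-\sum_i\ip{\alpha^\vee}{\lambda_i}t_{\alpha_i}$ for $\alpha\in\Delta_+\setminus\Psi$. This is the generating function $F(\bd{t};\Delta)$ of \cite[Theorem 4.5]{KMT}. The series $G_{\bd{m}}$ can be found as follows.

\begin{proposition}\label{prop:duplication}
The family $(G_{\bd{m}})_{\bd{m}\in\mathcal{M}}$ is the only family of power series such that $\sum_{\bd{m}}G_{\bd{m}}(0)=1$ and
\begin{equation}\label{eq:duplication}
G_{\bd{m}}(2\bd{z})=2^{-N}\sum_{\substack{\eps\in\{0,1\}^N,\ \bd{m}'\in\mathcal{M}\\ \phi_\eps(\bd{m}')=\bd{m}}}e^{\eps\cdot\bd{z}}G_{\bd{m}'}(\bd{z})\qquad(\bd{m}\in\mathcal{M}).
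\end{equation}
Its coefficients are obtained, degree by degree, from linear systems over $\Q$ in $\abs{\mathcal{M}}$ unknowns.
\end{proposition}

\begin{proof}
The $G_{\bd{m}}(0)$ add up to the volume of $\cube$. Equation \eqref{eq:duplication} is the identity $\int_\cube h=\int_\cube Th$ for the function $h$ which equals $e^{2\bd{z}\cdot\bd{x}}$ where $\fl{A\bd{x}}=\bd{m}$ and vanishes elsewhere.

Write \eqref{eq:duplication} as $G(2\bd{z})=R(\bd{z})G(\bd{z})$. The matrix $R(\bd{z})$ has rational Taylor coefficients, and $R(0)$ has non-negative entries and column sums $1$. Suppose that a rational row vector $(v_{\bd{m}})$ is fixed by $R(0)$. Extend it by zero outside $\mathcal{M}$, and put $h(\bd{x})=v_{\fl{A\bd{x}}}$. Then $T^lh=h$ at all dyadic rational points, so $v$ is constant on $\mathcal{M}$ by \eqref{eq:riemann}. Thus $1-R(0)$ has corank one, and $G(0)$ is determined by $R(0)G(0)=G(0)$ and the normalization.

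The coefficient vector $\bd{g}$ of a monomial of degree $j\geq1$ in $G$ satisfies an equation $(2^j-R(0))\bd{g}=\bd{b}$, where $\bd{b}$ involves only coefficients of lower degree. The matrix $2^j-R(0)$ is invertible, because the eigenvalues of $R(0)$ have modulus at most $1$.
\end{proof}

\section{Examples}\label{sec-6}

\begin{example}
For $A_2$ we have $N=1$ and $A={}^t(-1,-1)$. When $\bd{k}=(2,2,2)$, the integrand of \eqref{eq:B} is
\begin{equation*}
h(x)=B_2(x)^3=\frac{1}{3780}+\frac{1}{12}B_2(x)+B_4(x)+B_6(x).
\end{equation*}
Raabe's formula says that $T$ multiplies $B_j(x)$ by $2^{-j}$. Hence \eqref{eq:split} holds with
\begin{equation*}
c=\frac{1}{3780},\qquad u(x)=\frac19B_2(x)+\frac{16}{15}B_4(x)+\frac{64}{63}B_6(x).
\end{equation*}
Theorem \ref{thm:volume} now gives Mordell's value \cite{Mo}
\begin{equation*}
\zeta_2(2,2,2;A_2)=-\frac16\,(-2\pi^2)^3\cdot\frac{1}{3780}=\frac{\pi^6}{2835}.
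\end{equation*}
\end{example}

\begin{example}
For $C_2$ the non-simple positive coroots are $\alpha_1^\vee+\alpha_2^\vee$ and $\alpha_1^\vee+2\alpha_2^\vee$, so that $A\bd{x}=-(x_1+x_2,\,x_1+2x_2)$. The set $\mathcal{M}$ consists of $0$, for which $G_0=0$, and of
\begin{equation*}
-(1,1),\quad -(1,2),\quad -(2,2),\quad -(2,3).
\end{equation*}
For these four components, with $a=e^{z_1}$ and $b=e^{z_2}$, equation \eqref{eq:duplication} reads
\begin{equation*}
G(2\bd{z})=\frac14
\begin{pmatrix}
1+a&1&1&0\\
b&a+b&0&1\\
ab&0&a+b&a\\
0&ab&ab&b+ab
\end{pmatrix}G(\bd{z}).
\end{equation*}
Solving in degrees $0$ and $1$, we find
\begin{equation*}
G(\bd{z})=\frac14\begin{pmatrix}1\\1\\1\\1\end{pmatrix}
+\frac{z_1}{12}\begin{pmatrix}1\\1\\2\\2\end{pmatrix}
+\frac{z_2}{24}\begin{pmatrix}1\\3\\3\\5\end{pmatrix}+\cdots.
\end{equation*}
These are the areas and first moments of the four triangles listed in \cite[Example 7.3]{KMT}, obtained here without finding any vertex.
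\end{example}

\begin{thebibliography}{99}

\bibitem{Ap}
T. M. Apostol, \emph{Introduction to Analytic Number Theory}, Springer, 1976.

\bibitem{BoV}
A. Boysal and M. Vergne, Multiple Bernoulli series, an Euler--MacLaurin formula, and wall crossings, arXiv:1008.0263.

\bibitem{BrV}
M. Brion and M. Vergne, Arrangements of hyperplanes II: Szenes formula and Eisenstein series, arXiv:math/9903180.

\bibitem{DM}
W. Dahmen and C. A. Micchelli, Using the refinement equation for evaluating integrals of wavelets, \emph{SIAM J. Numer. Anal.} \textbf{30} (1993), 507--537.

\bibitem{GS}
P. E. Gunnells and R. Sczech, Evaluation of Dedekind sums, Eisenstein cocycles, and special values of $L$-functions, \emph{Duke Math. J.} \textbf{118} (2003), 229--260.

\bibitem{Ho}
J. M. Holte, Carries, combinatorics, and an amazing matrix, \emph{Amer. Math. Monthly} \textbf{104} (1997), 138--149.

\bibitem{Hu}
J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

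\bibitem{KMT}
Y. Komori, K. Matsumoto and H. Tsumura, On Witten multiple zeta-functions associated with semisimple Lie algebras III, arXiv:0907.0955. (Statement numbers refer to the arXiv version.)

\bibitem{KMTl}
Y. Komori, K. Matsumoto and H. Tsumura, On multiple Bernoulli polynomials and multiple $L$-functions of root systems, \emph{Proc. London Math. Soc.} \textbf{100} (2010), 303--347.

\bibitem{KMTo}
Y. Komori, K. Matsumoto and H. Tsumura, An overview and supplements to the theory of functional relations for zeta-functions of root systems, arXiv:1809.01815.

\bibitem{Mo}
L. J. Mordell, On the evaluation of some multiple series, \emph{J. London Math. Soc.} \textbf{33} (1958), 368--371.

\bibitem{Na}
T. Nakamura, A functional relation for the Tornheim double zeta function, \emph{Acta Arith.} \textbf{125} (2006), 257--263.

\bibitem{Sz}
A. Szenes, Iterated residues and multiple Bernoulli polynomials, \emph{Internat. Math. Res. Notices} (1998), no.~18, 937--956.

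\bibitem{Ts}
H. Tsumura, On functional relations between the Mordell--Tornheim double zeta functions and the Riemann zeta function, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{142} (2007), 395--405.

\bibitem{Wi}
E. Witten, On quantum gauge theories in two dimensions, \emph{Comm. Math. Phys.} \textbf{141} (1991), 153--209.

\bibitem{Za}
D. Zagier, Values of zeta functions and their applications, in \emph{First European Congress of Mathematics, Vol.~II}, Progr. Math. \textbf{120}, Birkh\"auser, 1994, 497--512.

\end{thebibliography}

\end{document}
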